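\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the Jolissaint--Valette bound for $L^p$-distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jolissaint and Valette proved that a finite connected graph $X$ with average degree $k$, maximal displacement $D(X)$ and $p$-spectral gap $\lambda_1^{(p)}(X)$ has $L^p$-distortion satisfying
$$c_p(X)^p\geq\frac{D(X)^p\,\lambda_1^{(p)}(X)}{2^{p-1}k}\qquad(1\leq p<\infty).$$
We obtain this bound, with the same constant, by integrating one inequality for real-valued functions. The embedding is neither centered nor discretized, and $p=1$ needs no separate treatment. The same computation gives the bound in terms of the diameter for vertex-transitive graphs, without any matching theorem.
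\end{abstract}

\section{Introduction}

Throughout, $X=(V,E)$ is a finite connected graph with at least two vertices, $d$ is its path metric, and $k=2|E|/|V|$ is its average degree. Fix $1\leq p<\infty$, and let $L^p$ be the real space $L^p([0,1])$. An injective map $F:V\rightarrow L^p$ has \emph{distortion}
$$
\dist(F)=\max_{x\neq y}\frac{\|F(x)-F(y)\|_p}{d(x,y)}\cdot\max_{x\neq y}\frac{d(x,y)}{\|F(x)-F(y)\|_p},
$$
and $c_p(X)$ is the infimum of $\dist(F)$ over all such maps. Multiplying $F$ by a positive constant does not change its distortion, so we may always arrange that
\begin{equation}\label{scale}
d(x,y)\leq\|F(x)-F(y)\|_p\leq\dist(F)\,d(x,y)\qquad(x,y\in V).
\end{equation}

Two more quantities enter the statement. The \emph{$p$-spectral gap} $\lambda_1^{(p)}(X)$ is the largest number $\lambda$ such that
\begin{equation}\label{gap}
\lambda\,\inf_{a\in\mathbb{R}}\sum_{x\in V}|f(x)-a|^p\leq\sum_{\{x,y\}\in E}|f(x)-f(y)|^p
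\qquad\text{for all } f:V\rightarrow\mathbb{R}.
\end{equation}
This is the definition of \cite{JV} with the denominator cleared; for constant $f$ both sides vanish. The \emph{maximal displacement} is
$$D(X)=\max_{\alpha}\,\min_{x\in V}d(x,\alpha(x)),$$
where $\alpha$ runs over all permutations of the set $V$.

The purpose of this note is to simplify the proof of the main theorem of \cite{JV}:

\begin{Thm}[Jolissaint--Valette]\label{main}
For every $X$ as above and every $1\leq p<\infty$,
$$
c_p(X)\geq D(X)\left(\frac{\lambda_1^{(p)}(X)}{k\,2^{p-1}}\right)^{1/p}.
$$
\end{Thm}

Most of the applications in \cite{JV} go through the following version.

\begin{Cor}[Jolissaint--Valette]\label{transitive}
If $X$ is moreover vertex-transitive, then
$$
c_p(X)\geq\diam(X)\left(\frac{\lambda_1^{(p)}(X)}{k\,2^{p-1}}\right)^{1/p}.
$$
\end{Cor}

The technical work in the original proof comes from the constant $a$ in (\ref{gap}). It is optimized in each coordinate of the embedding, and the optimal values must then be assembled into a vector of the target space. We eliminate $a$ first, while the function is still real-valued. What remains is an inequality between differences $|f(x)-f(y)|^p$, and this can be integrated as it stands. Transferring such inequalities from $\mathbb{R}$ to $L^p$ one coordinate at a time is a standard device, used for instance by Matou\v{s}ek \cite{Mat}. Our contribution is only to put the steps in this order.

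Section 2 contains the whole proof of Theorem \ref{main}. Corollary \ref{transitive} is proved in section 3, and section 4 compares the argument with earlier ones. From now on we write $\lambda=\lambda_1^{(p)}(X)$.

\section{Proof of Theorem \ref{main}}

\begin{Lem}\label{scalar}
For every permutation $\alpha$ of $V$ and every $f:V\rightarrow\mathbb{R}$,
$$
\lambda\sum_{x\in V}|f(x)-f(\alpha(x))|^p\leq 2^p\sum_{\{x,y\}\in E}|f(x)-f(y)|^p.
$$
\end{Lem}

{\bf Proof:} For $a\in\mathbb{R}$ and $x,y\in V$, convexity of $|\cdot|^p$ gives
\begin{equation}\label{convex}
|f(x)-f(y)|^p\leq 2^{p-1}\big(|f(x)-a|^p+|f(y)-a|^p\big).
\end{equation}
Put $y=\alpha(x)$ and sum over $x$. As $\alpha$ is a bijection,
$$
\sum_{x\in V}|f(x)-f(\alpha(x))|^p\leq 2^p\sum_{x\in V}|f(x)-a|^p.
$$
Take the infimum over $a$, multiply by $\lambda$, and use (\ref{gap}).
\hfill$\square$

\medskip

{\bf Proof of Theorem \ref{main}:} Let $\alpha$ realize $D(X)$, and let $F:V\rightarrow L^p$ satisfy (\ref{scale}). Represent each $F(x)$ by a real-valued function on $[0,1]$. Apply Lemma \ref{scalar} to $f(x)=F(x)(t)$ and integrate over $t\in[0,1]$. This gives the middle inequality in
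\begin{align*}
\lambda\,|V|\,D(X)^p
&\leq\lambda\sum_{x\in V}\|F(x)-F(\alpha(x))\|_p^p\\
&\leq 2^p\sum_{\{x,y\}\in E}\|F(x)-F(y)\|_p^p
\;\leq\;2^p\,|E|\dist(F)^p,
\end{align*}
and the outer two follow from (\ref{scale}). Since $2^p|E|=2^{p-1}k|V|$, taking $p$-th roots and the infimum over $F$ proves the theorem.
\hfill$\square$

\section{Vertex-transitive graphs}

In \cite{JV}, Corollary \ref{transitive} is deduced from the existence of a permutation moving every vertex by $\diam(X)$, which rests on a form of Hall's marriage theorem. One can instead sum over all pairs at that distance. For an integer $m\geq1$, call a set $R\subset V\times V$ \emph{$m$-regular} if each vertex occurs exactly $m$ times as a first coordinate, and exactly $m$ times as a second coordinate.

\begin{Prop}\label{regular}
If $R\subset V\times V$ is $m$-regular, then
$$
c_p(X)^p\geq\frac{\lambda}{k\,2^{p-1}}\cdot\frac{1}{|R|}\sum_{(x,y)\in R}d(x,y)^p.
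$$
\end{Prop}

{\bf Proof:} When (\ref{convex}) is summed over $R$, its right-hand side becomes $2^pm\sum_{x}|f(x)-a|^p$. So (\ref{gap}) gives, for every $f:V\rightarrow\mathbb{R}$,
$$
\lambda\sum_{(x,y)\in R}|f(x)-f(y)|^p\leq 2^pm\sum_{\{x,y\}\in E}|f(x)-f(y)|^p.
$$
Let $F$ satisfy (\ref{scale}). Putting $f(x)=F(x)(t)$ and integrating, we get
$$
\lambda\sum_{(x,y)\in R}d(x,y)^p\leq 2^pm\,|E|\dist(F)^p=2^{p-1}k\,|R|\dist(F)^p,
$$
because $|R|=m|V|$. Take the infimum over $F$.
\hfill$\square$

\medskip

{\bf Proof of Corollary \ref{transitive}:} The set $R=\{(x,y):d(x,y)=\diam(X)\}$ is non-empty, symmetric, and invariant under the automorphisms of $X$. By transitivity it is $m$-regular for some $m\geq1$, and Proposition \ref{regular} applies.
\hfill$\square$

\begin{Rem}
\rm All that was needed is that the spheres of radius $\diam(X)$ have the same cardinality. So Corollary \ref{transitive} also holds for distance-regular graphs.
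\end{Rem}

\section{Comparison with earlier proofs}

Bounding distortion by playing distant pairs against edges goes back to Enflo \cite{Enf}; for expanders it is due to Linial, London and Rabinovich \cite{LLR} and to Matou\v{s}ek \cite{Mat}. The use of a permutation, and the estimate producing the factor $2^p$, come from \cite{JV}. Lemma \ref{scalar} is the real-valued case of their Poincar\'e inequality (Proposition 2.2 of the arXiv version), which they prove for suitably translated $\ell^p$-valued maps and $p>1$. Their route to Theorem \ref{main} requires four further steps:
\begin{enumerate}
\item[1)] reducing from $L^p$ to $\ell^p$, by approximation with step functions;
\item[2)] choosing a best constant $a_n$ for each coordinate of the embedding, by uniform convexity;
\item[3)] showing that $(a_n)_n$ lies in $\ell^p$, so that the embedding can be translated by it, a point for which they refer to the proof of Theorem 3 of Grigorchuk and Nowak \cite{GN};
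\item[4)] reaching $p=1$ by a continuity argument, whose details are left to the reader.
\end{enumerate}
None of these has a counterpart in section 2, which uses only the definitions, inequality (\ref{convex}), and integration of a finite sum.

Capraro's extension to finite metric spaces \cite{Cap} works in $\ell^p$ and keeps the translation from \cite{GN}. Mimura (\cite{Mim}, Theorem 2.4) gives a version for general Banach spaces, in terms of a vector-valued spectral gap which, as he notes, is defined differently from the one in \cite{GN,JV}. We do not know of an earlier proof of Theorem \ref{main} arranged as in section 2, although we have not checked the related accounts in \cite{Jol,LyPe}, and the ingredients are familiar to specialists.

One could also avoid steps 2) and 3) by centering at the mean, but this loses part of the theorem. Take the triangle and $p=1$. If $s=\max f-\min f$, the edge sum in (\ref{gap}) is $2s$ and the infimum over $a$ is $s$. Hence $\lambda=2$, and Theorem \ref{main} gives the sharp bound $c_1\geq1$. If $a$ is required to be the mean of $f$, the indicator function of a vertex shows that the gap drops to at most $3/2$, and the bound to at most $3/4$.

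For $p=2$, averaging over all pairs at a given distance, as in section 3, is a known method for distance-regular graphs. See Vallentin \cite{Val}, and Kurihara \cite{Kur} for the exact value of $c_2$ in that case.

Finally, the theorem for which the translation was introduced in \cite{GN} can also be proved without it. We state it in the normalization (\ref{gap}); in \cite{GN} each edge is counted twice, and $k$ is an upper bound for the degrees.

\begin{Cor}[\cite{GN}, Theorem 3]
Let $0<\varepsilon<1$, and let $r$ be the least diameter of a subset of $(V,d)$ with at least $\varepsilon|V|$ elements. Then
$$
c_p(X)^p\geq(1-\varepsilon)\,r^p\,\frac{\lambda}{k\,2^{p-1}}.
$$
\end{Cor}

{\bf Proof:} We may suppose $r>0$. Choose a maximal family of disjoint pairs $\{x,y\}$ with $d(x,y)\geq r$. Any two unpaired vertices are at distance less than $r$, so fewer than $\varepsilon|V|$ vertices are unpaired. Let $\alpha$ exchange the two members of each pair and fix the other vertices. Then $\sum_x d(x,\alpha(x))^p\geq(1-\varepsilon)|V|r^p$. Apply Proposition \ref{regular} to the $1$-regular set $\{(x,\alpha(x)):x\in V\}$.
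\hfill$\square$

\end{document}
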